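\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\fla}{{F^\lambda}}
\newcommand{\dimh}{\dim_{\mathrm H}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Gr}{\mathrm{Gr}}

\title{The multifractal spectrum of the von Koch functions for all parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The von Koch functions $\fla$, $0<\la<\frac56$, are continuous nowhere differentiable functions obtained from the snowflake construction by using vertical triangles. Buczolich, Demichel and Seuret found their multifractal spectrum for $\la>\frac{\sqrt2}6$. We determine it for every $\la$. Below $\frac{\sqrt2}6$ it consists of a strictly concave arc and a line segment ending at $(1,1)$. We also prove that $\fla$ satisfies the multifractal formalism and compute the box dimension of its graph. This is also the Hausdorff dimension outside a zero-dimensional set of parameters, and for von Koch's original function. The proofs rest on a uniform comparison between the slopes in the construction and a reflected random walk.
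\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Von Koch's work of 1904--1906 \cite{K04,K06} is remembered for the snowflake curve, but it also contains a variant of that curve which is the graph of a continuous nowhere differentiable function. The fine regularity of this function was examined only recently, by Buczolich, Demichel and Seuret \cite{BDS}. They placed it in a one-parameter family and computed the multifractal spectrum when the parameter is large enough. For the other parameters they asked for the spectrum and conjectured that it is concave. We answer this question and confirm the conjecture.

\medskip
\noindent{\bf The generalized von Koch function $\fla$.}
Fix $\la>0$. Given a non-vertical segment $AB$, keep its two outer thirds, and replace its middle third by two segments that meet at height $\la|AB|$ vertically above the midpoint of $AB$. Start from $F_0^\la=0$ on $[0,1]$, and obtain $F^\la_{n+1}$ by performing this operation on each of the $4^n$ segments of the graph of $F_n^\la$. The sequence is non-decreasing, and $\fla$ is its limit. By \cite[Theorem 1.1]{BDS}, $\fla$ is continuous and nowhere differentiable if $\la<\frac56$, and takes the value $+\infty$ otherwise. Von Koch's function is $F^{\sqrt3/6}$. As pointed out in \cite{BDS}, $F^{1/6}$ appears in Picard's \emph{Trait\'e d'analyse}.

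\medskip
\noindent{\bf Main results.}
We first recall the quantities to be computed.

\begin{definition}
A bounded function $f$ on $[0,1]$ belongs to $\mathcal C^\alpha(x)$ if $|f(y)-P(y)|=O(|y-x|^\alpha)$ as $y\to x$, for some polynomial $P$ of degree at most $\alpha$. Its H\"older exponent at $x$ is $h_f(x)=\sup\{\alpha\ge0:f\in\mathcal C^\alpha(x)\}$. Its multifractal spectrum is $d_f(\alpha)=\dimh E_f(\alpha)$, where $E_f(\alpha)=\{x:h_f(x)=\alpha\}$ and $\dimh\emptyset=-\infty$. The support of $d_f$ is $\{\alpha:E_f(\alpha)\neq\emptyset\}$.
\end{definition}

The results are expressed through one function and one critical index. Put
\[
(r_0,r_1,r_2,r_3)=\big(\tfrac13,\tfrac16,\tfrac16,\tfrac13\big),\qquad
(\rho_0,\rho_1,\rho_2,\rho_3)=\big(1,\,6\la+1,\,|6\la-1|,\,1\big).
\]

\begin{definition}\label{def-s}
For $q\in\R$ (only for $q>0$ if $\la=\frac16$), let $s(q)$ be the solution of $\sum_i r_i^{s}\rho_i^q=1$, that is, of
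\begin{equation}\label{eq-s}
2\cdot3^{-s}+\big((6\la+1)^q+|6\la-1|^q\big)\,6^{-s}=1.
\end{equation}
The critical index $q_\la$ is
\[
q_\la=\begin{cases}
1&\text{if }0<\la\le\frac16,\\
\text{the positive root of }\rho_1^q+\rho_2^q=2&\text{if }\frac16<\la<\frac{\sqrt2}6,\\
\text{the root of }\rho_1^q\log\rho_1+\rho_2^q\log\rho_2=0&\text{if }\frac{\sqrt2}6\le\la<\frac13,\\
-\infty&\text{if }\la\ge\frac13.
\end{cases}
\]
Finally, set $S(q)=s(\max(q,q_\la))$ for $q\in\R$, and
\[
\theta_\la=\frac{\log(6\la+1)}{\log6},\qquad \alpha_{\la,\min}=1-\theta_\la .
\]
\end{definition}

Our main result covers every parameter for which $\fla$ is finite. We write $\Gr(f)$ for the graph of $f$.

\begin{theorem}\label{th-spectrum}
Let $\la\in(0,\frac56)$.
\begin{itemize}
\item[$(i)$] The support of $d_\fla$ is $[\alpha_{\la,\min},1]$, and on this interval
\begin{equation}\label{eq-main}
d_\fla(\alpha)=\inf_{q\ge q_\la}\big(s(q)-q(1-\alpha)\big).
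\end{equation}
Moreover, $\dimh(E_\fla(\alpha)\cap J)=d_\fla(\alpha)$ for every non-trivial interval $J\subset[0,1]$.
\item[$(ii)$] Assume that $\la<\frac{\sqrt2}6$, and set, with $0\log0=0$,
\[
\alpha_{\la,*}=1-\frac{\rho_1^{q_\la}\log\rho_1+\rho_2^{q_\la}\log\rho_2}{2\log54}\in(\alpha_{\la,\min},1).
\]
Then $d_\fla$ is strictly concave on $[\alpha_{\la,\min},\alpha_{\la,*}]$, and
\begin{equation}\label{eq-linear}
d_\fla(\alpha)=1-q_\la(1-\alpha)\qquad\text{for }\alpha\in[\alpha_{\la,*},1].
\end{equation}
At $\alpha_{\la,*}$ the spectrum is $C^1$ but not $C^2$. Lebesgue-almost every point has exponent $1$.
\item[$(iii)$] The map $\la\mapsto\Gr(d_\fla)$ is continuous on $(0,\frac13)$ for the Hausdorff distance, in particular at $\frac16$ and $\frac{\sqrt2}6$.
\end{itemize}
\end{theorem}

\noindent{\bf Comments on Theorem \ref{th-spectrum}.}
\begin{itemize}
\item[$(a)$] For $\la>\frac16$, let $\gamma_\la=s(1)$. The self-similar measure $\mu_\la$ of \cite{BDS} has weights $r_i^{\gamma_\la}\rho_i$, so its $L^q$-spectrum is $\tau(q)=\gamma_\la q-s(q)$, with Legendre transform given by
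\[
\tau^*(\alpha+\gamma_\la-1)=\inf_{q\in\R}\big(s(q)-q(1-\alpha)\big).
\]
It is proved in \cite{BDS} that this is a lower bound for $d_\fla$ on $[\alpha_{\la,\min},1]$, and that it is sharp when $\la>\frac{\sqrt2}6$. In that range \eqref{eq-main} is their formula, of which we obtain a shorter proof. For $\frac16<\la<\frac{\sqrt2}6$ they announce that equality fails near $\alpha=1$ and that $d_\fla$ is continuous at $1$, leaving the spectrum open. Since $s$ is strictly convex, Theorem \ref{th-spectrum} shows that equality holds exactly when $\alpha\le\alpha_{\la,*}$.
\item[$(b)$] For every $\la\le\frac16$, \eqref{eq-linear} reads $d_\fla(\alpha)=\alpha$. For Picard's function this holds on $[1-\frac{\log2}{\log54},1]$.
\item[$(c)$] The logarithm of the slope of $F_n^\la$ behaves like a random walk with steps $\log\rho_i$ reflected at $0$, which is Lindley's recursion \cite{Lin}. Its drift is negative exactly when $\la<\frac{\sqrt2}6$, and $q_\la$ is then its Cram\'er--Lundberg exponent \cite{Asm}. The segment \eqref{eq-linear} is produced by points at which the walk stays low for a long time, then climbs, and repeats this on a sparse sequence of scales.
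\item[$(d)$] The same mechanism appears in recent work of Jaerisch and Kesseb\"ohmer \cite{JK}, along with a truncated pressure analogous to $S$. They consider reflected walks with integer steps, and the points whose height at time $n$ is infinitely often within a bounded distance of $\alpha n$. Our steps are real, or even $-\infty$, and our level sets are different, so we argue directly. Line segments also occur in the spectra of some self-affine functions \cite{All}.
\end{itemize}

\medskip
The method also applies to three other questions raised in \cite{BDS}. The first is whether $\fla$ obeys a multifractal formalism. We use the version based on oscillations, see \cite{Jaf}. Let $\osc_\delta(x)$ be the oscillation of $\fla$ on $[x-\delta,x+\delta]\cap[0,1]$.

\begin{theorem}\label{th-formalism}
Let $\la\in(0,\frac56)$. For every $q\in\R$,
\[
\zeta(q):=\lim_{\delta\to0}\frac{\log\int_0^1\osc_\delta(x)^q\,dx}{\log\delta}=q+1-S(q),
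\]
and $d_\fla(\alpha)=\inf_{q\in\R}(q\alpha-\zeta(q)+1)$ for every $\alpha\ge0$.
\end{theorem}

The second concerns the dimension of the graph.

\begin{theorem}\label{th-graph}
If $\la\in(0,\frac16]$, the box and Hausdorff dimensions of $\Gr(\fla)$ equal $1$. If $\la\in(\frac16,\frac56)$, its box dimension is the solution $\gamma_\la$ of
\[
2\cdot3^{-\gamma}+12\la\cdot6^{-\gamma}=1,
\]
and $\dimh\Gr(\fla)=\gamma_\la$ for all $\la$ outside a set of Hausdorff dimension zero. The parameter $\frac{\sqrt3}6$ is not exceptional: the graph of von Koch's function has Hausdorff dimension $\gamma_{\sqrt3/6}\approx1.1547$.
\end{theorem}

The lower bound relies on Hochman's work \cite{Hoc}. B\'ar\'any and Prokaj \cite{BP} used exponential separation of the vertical projection in a similar way for the self-affine Okamoto functions. The third question concerns the parameters beyond $\frac56$.

\begin{theorem}\label{th-div}
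Let $\la\ge\frac56$ and $\mathcal D_\la=\{x:\fla(x)=+\infty\}$. Then
\[
\dimh\mathcal D_\la=\inf_{q\ge0}(s(q)-q).
\]
This dimension is $0$ if $\la=\frac56$ and lies in $(0,1)$ if $\frac56<\la<\frac{\sqrt{2917}}6$. If $\la\ge\frac{\sqrt{2917}}6$, then $\mathcal D_\la$ has full Lebesgue measure.
\end{theorem}

\noindent{\bf Open questions.}
We do not know whether the exceptional set in Theorem \ref{th-graph} is empty; see Remark \ref{rk-overlaps}. The question of \cite{BDS} on infinite derivatives for $\la\in[\frac12,\frac23]$ is not addressed here.

\medskip
\noindent{\bf Outline of the paper.}
Section \ref{sec-coding} introduces a coding valid for all $\la$ and compares the slopes with the reflected walk. Section \ref{sec-holder} expresses the H\"older exponent at every point through this walk. The upper and lower bounds for the spectrum occupy Sections \ref{sec-upper} and \ref{sec-lower}. Theorems \ref{th-formalism}, \ref{th-graph} and \ref{th-div} are proved in Sections \ref{sec-formalism}, \ref{sec-graph} and \ref{sec-div}.

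\section{The coding of $x\in[0,1]$ and the associated reflected walk}\label{sec-coding}

From now on $c=6\la$, $F=\fla$ and $F_n=F_n^\la$. The letter $C$ denotes positive constants that may change from line to line. Let $\cA=\{0,1,2,3\}$, and let $\cA^*$ be the set of finite words, including the empty word. For $w=w_1\cdots w_n$ we write $|w|=n$, $r_w=\prod_j r_{w_j}$ and $\rho_w=\prod_j\rho_{w_j}$, and $[w]\subset\cA^\N$ is the corresponding cylinder. The prefix of length $n$ of $\om\in\cA^\N$ is $\om|n$. In this section $\la>0$ is arbitrary.

\subsection{The intervals $I_w$}

We define closed intervals $I_w$ of length $r_w$, on which $F_{|w|}$ is affine, starting with $I_\emptyset=[0,1]$. Given $I_w$, let $t_w$ be the absolute value of the slope of $F_{|w|}$ on it, and put
\[
\sigma_w=\sqrt{1+t_w^2},\qquad L_w=r_w\sigma_w .
\]
Thus $L_w$ is the length of the segment above $I_w$. Let $e_w$ be the endpoint of $I_w$ at which $F_{|w|}$ is smaller (the left one if $t_w=0$). Cut $I_w$ at $\frac13$, $\frac12$ and $\frac23$ of its length, and call the pieces $I_{w0},\dots,I_{w3}$ in the order in which they are met from $e_w$.

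On $I_w$, the difference $F_{|w|+1}-F_{|w|}$ is a tent of height $\la L_w$ supported by the middle third. Moving away from $e_w$, the four new slopes are therefore $t_w$, $t_w+c\sigma_w$, $t_w-c\sigma_w$ and $t_w$. Hence
\begin{equation}\label{eq-rec}
t_{w0}=t_{w3}=t_w,\qquad t_{w1}=t_w+c\sigma_w,\qquad t_{w2}=|t_w-c\sigma_w|.
\end{equation}
Note that $F=F_{|w|}$ at the endpoints of $I_w$. Let $\pi(\om)$ be the point of $\bigcap_nI_{\om|n}$. The map $\pi:\cA^\N\to[0,1]$ is onto, and sends the Bernoulli measure with weights $(r_i)$ to Lebesgue measure.

For $\la\ge\frac16$ this is the coding of \cite{BDS}. For $\la<\frac16$ the orientation of $I_{w2}$ depends on $t_w$, so the coding no longer comes from a fixed interval map. This is harmless, since only lengths and inclusions enter the dimension estimates.

For $\delta\in(0,1)$, let $W_\delta$ be the set of words $w$ such that $r_w\le\delta$ and $r_v>\delta$ for all proper prefixes $v$ of $w$. Each $\om$ has exactly one prefix in $W_\delta$. The intervals $I_w$, $w\in W_\delta$, tile $[0,1]$ and have lengths in $(\delta/6,\delta]$. So an interval of length $\delta$ meets at most $8$ of them. This gives the usual form of Billingsley's lemma.

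\begin{lemma}\label{lem-bill}
Let $\mu$ be a Borel probability measure on $\cA^\N$, and $E$ a set of full measure on which $\liminf_n\log\mu[\om|n]/\log r_{\om|n}\ge d\geq0$. Then $\dimh\pi(wE)\ge d$ for every $w\in\cA^*$.
\end{lemma}

\begin{proof}
Replacing $\mu$ by its image under $\om\mapsto w\om$, we may assume that $w$ is empty, and also that $d>0$. Given $0<d'<d$, choose $K\subset E$ of positive measure and $C$ such that $\mu[\om|n]\le Cr_{\om|n}^{d'}$ for all $\om\in K$ and all $n$. The image of $\mu|_K$ under $\pi$ gives mass at most $8C\delta^{d'}$ to each interval of length $\delta$. The mass distribution principle concludes the proof.
\end{proof}

\subsection{The reflected walk}

For $w\in\cA^*$ set
\[
M_w=\max\{\rho_v: v\text{ is a suffix of }w\},
\]
the empty suffix being allowed. Then $M_{wi}=\max(1,\rho_iM_w)$, so $\log M_{\om|n}$ is the walk with steps $\log\rho_{\om_n}$ reflected at $0$. The next lemma is the key to all our results. It holds however often the slopes come back to small values.

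\begin{lemma}\label{lem-key}
For all $v,w\in\cA^*$,
\begin{gather}
|t_{wv}-\rho_vt_w|\le c\,|v|\,M_v,\label{eq-lin}\\
\tfrac12M_w\le\sigma_w\le(1+c|w|)\,M_w.\label{eq-key}
\end{gather}
Moreover, $\sigma_{wi}\le(1+c)\sigma_w$ for every $i\in\cA$.
\end{lemma}

\begin{proof}
By \eqref{eq-rec}, $|t_{wi}-\rho_it_w|\le c(\sigma_w-t_w)\le c$ for every $i$. Iterating, $|t_{wv}-\rho_vt_w|$ is at most $c$ times the sum of $\rho_u$ over the $|v|$ proper suffixes $u$ of $v$. This gives \eqref{eq-lin}. As $t_\emptyset=0$ and $\sigma_w\le1+t_w$, the upper bound in \eqref{eq-key} follows.

For the lower bound, let $z_w=t_w+\sigma_w\ge1$, and write $t=t_w$, $\sigma=\sigma_w$. We have
\begin{equation}\label{eq-id}
1+(t\pm c\sigma)^2=(\sigma\pm ct)^2+c^2=(1+c^2)\sigma^2\pm2ct\sigma .
\end{equation}
Taking the sign $+$ for $i=1$ and $-$ for $i=2$, the first equality gives
\[
z_{wi}\ge|t\pm c\sigma|+|\sigma\pm ct|\ge|1\pm c|\,(t+\sigma)=\rho_iz_w .
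\]
Also $z_{w0}=z_{w3}=z_w$. Thus $z_{wi}\ge\max(1,\rho_iz_w)$ for all $i$, and by induction $M_w\le z_w\le2\sigma_w$. The last assertion follows from \eqref{eq-id} and $t\le\sigma$.
\end{proof}

The quantity that governs the regularity is
\[
\Theta(\om)=\limsup_{n\to\infty}\frac{\log M_{\om|n}}{|\log r_{\om|n}|}.
\]
Since $\rho_i\le r_i^{-\theta_\la}$ for each $i$, we have $0\le\Theta\le\theta_\la$. Since $M_v\le M_{wv}\le M_wM_v$, we have
\begin{equation}\label{eq-tail}
\Theta(w\om)=\Theta(\om)\qquad\text{for all }w\in\cA^*.
\end{equation}

\section{The pointwise regularity of $\fla$ when $\la\in(0,\frac56)$}\label{sec-holder}

The estimates of this section adapt those of \cite[Section 3]{BDS} to all parameters. Put $\kappa=\max(\frac13,\frac{1+c}6)<1$. By \eqref{eq-rec} and Lemma \ref{lem-key}, $L_{wi}\le\kappa L_w$. Summing the heights of the tents, we get
\begin{equation}\label{eq-rest}
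0\le F-F_{|w|}\le\frac{\la}{1-\kappa}L_w\qquad\text{on }I_w .
\end{equation}
In particular $F_n\to F$ uniformly.

\begin{lemma}\label{lem-osc}
Let $w\in\cA^*$. The following hold, with $C$ depending only on $\la$.
\begin{itemize}
\item[$(i)$] $\la L_w\le\osc(F,I_w)\le CL_w$, and $\sup_{I_w}|F-P|\ge\frac\la2L_w$ for every affine function $P$.
\item[$(ii)$] If $x\in I_{wi}$ and $y\in I_{wj}$ with $i\ne j$, then $|F(x)-F(y)|\le C\sigma_w|x-y|$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ The upper bound follows from \eqref{eq-rest} and $r_wt_w\le L_w$. The value of $F$ at the midpoint of $I_w$ exceeds the mean of its values at the endpoints by exactly $\la L_w$. The same is true of $F-P$, which gives both lower bounds.

$(ii)$ Let $e$ be an endpoint of some $I_v$, and let $y\in I_v\setminus\{e\}$. The subinterval $J_k$ of $I_v$ with endpoint $e$ and length $3^{-k}r_v$ is $I_{vu}$ for some $u\in\{0,3\}^k$, and $\sigma_{vu}=\sigma_v$. Choosing $k$ with $y\in J_k\setminus J_{k+1}$, we obtain from $(i)$
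\[
|F(y)-F(e)|\le C3^{-k}r_v\sigma_v\le3C\sigma_v|y-e|.
\]
Now split the interval between $x$ and $y$ at the cut points of $I_w$ that it contains; there is at least one. Each piece lies in some $I_{wl}$ and shares an endpoint with it. Apply the last inequality to each piece and use $\sigma_{wl}\le(1+c)\sigma_w$.
\end{proof}

\begin{proposition}\label{prop-holder}
For every $\om\in\cA^\N$, $h_F(\pi(\om))=1-\Theta(\om)$.
\end{proposition}

\begin{proof}
Let $x=\pi(\om)$ and $\Theta(\om)<\theta<1$. By \eqref{eq-key}, $\sigma_{\om|n}\le Cr_{\om|n}^{-\theta}$ for all $n$. Given $y\ne x$, let $n$ be the largest integer with $y\in I_{\om|n}$. Then $|x-y|\le r_{\om|n}$, and Lemma \ref{lem-osc}$(ii)$ gives
\[
|F(x)-F(y)|\le Cr_{\om|n}^{-\theta}|x-y|\le C|x-y|^{1-\theta}.
\]
So $h_F(x)\ge1-\Theta(\om)$.

Conversely, suppose that $F\in\mathcal C^\alpha(x)$ with $\alpha<2$. Lemma \ref{lem-osc}$(i)$ gives $L_{\om|n}\le Cr_{\om|n}^\alpha$ for large $n$. By \eqref{eq-key}, $M_{\om|n}\le Cr_{\om|n}^{\alpha-1}$, whence $\alpha\le1-\Theta(\om)$. The classes $\mathcal C^\alpha(x)$ decrease as $\alpha$ increases, so this also excludes $\alpha\ge2$.
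\end{proof}

\section{The function $s$ and the upper bound for $d_\fla$}\label{sec-upper}

In this section and in Subsections \ref{ss-bern} and \ref{ss-lin}, $\la>0$ is again arbitrary.

\subsection{Properties of $s$}

For a probability vector $p$ on $\cA$, with $p_2=0$ if $\rho_2=0$, set
\[
H(p)=-\sum_ip_i\log p_i,\qquad\chi(p)=-\sum_ip_i\log r_i,\qquad\beta(p)=\sum_ip_i\log\rho_i,
\]
omitting the terms with $p_i=0$. Let $p^{(q)}$ be the probability vector $(r_i^{s(q)}\rho_i^q)_{i\in\cA}$.

\begin{lemma}\label{lem-s}
\begin{itemize}
\item[$(i)$] The function $s$ is positive and analytic, $s''>0$, and
\begin{equation}\label{eq-leg}
\frac{\beta(p^{(q)})}{\chi(p^{(q)})}=s'(q),\qquad\frac{H(p^{(q)})}{\chi(p^{(q)})}=s(q)-qs'(q).
\end{equation}
\item[$(ii)$] We have $s(q)\ge q\theta_\la$. As $q\to+\infty$, $p^{(q)}\to(0,1,0,0)$, $s'(q)\to\theta_\la$ and $s(q)-q\theta_\la\to0$.
\item[$(iii)$] If $\la<\frac{\sqrt2}6$, then $0<q_\la\le1$, $s(q_\la)=1$ and $s'(q_\la)>0$. If $\frac{\sqrt2}6\le\la<\frac13$, then $q_\la\le0$ and $s'(q_\la)=0$. If $\la\ge\frac13$, then $s'>0$ and $s'(q)\to0$ as $q\to-\infty$.
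\item[$(iv)$] $S$ is non-decreasing, $S(0)=1$, and $S(q)=\max(1,s(q))$ for $q>0$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ Equation \eqref{eq-s} gives $s>\log2/\log3$, and $s$ is analytic by the implicit function theorem. Differentiating once gives the first identity in \eqref{eq-leg}, and the second follows from the definition of $p^{(q)}$. Differentiating twice,
\[
\chi(p^{(q)})\,s''(q)=\sum_ip_i^{(q)}\big(\log\rho_i+s'(q)\log r_i\big)^2 .
\]
The terms $i=0$ and $i=1$ cannot both vanish, so $s''>0$.

$(ii)$ We have $s(q)-q\theta_\la=-\log p_1^{(q)}/\log6\ge0$. So $s(q)\to+\infty$, and $p_0^{(q)}=p_3^{(q)}\to0$. Also $p_2^{(q)}/p_1^{(q)}=(\rho_2/\rho_1)^q\to0$. The claims follow.

$(iii)$ and $(iv)$. Let $\phi(q)=\rho_1^q+\rho_2^q-2$. This function is strictly convex, $s-1$ has the sign of $\phi$, and $s'$ has the sign of $\phi'$. If $c\le1$, then $\phi(0+)\le0=\phi(1)$. If $c>1$, then $\phi(0)=0$, $\phi(1)>0$ and $\phi'(0)=\log(c^2-1)$. So for $c<\sqrt2$, $\phi$ is negative on $(0,q_\la)$ and positive on $(q_\la,\infty)$, with $\phi'(q_\la)>0$. For $\sqrt2\le c<2$ we have $\phi'(0)\ge0$ and $\rho_2<1$, so $\phi'$ has a unique zero $q_\la\le0$. For $c\ge2$ we have $\phi'>0$. Then $s$ is convex, increasing and positive, so $s'\to0$ at $-\infty$. In each case $(iv)$ follows.
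\end{proof}

For $\theta\in[0,\theta_\la]$, set
\begin{equation}\label{eq-D}
D(\theta)=\inf_{q\ge q_\la}(s(q)-q\theta)=\inf_{q\in\R}(S(q)-q\theta).
\end{equation}
The two infima agree because $S$ is constant to the left of $q_\la$. By Lemma \ref{lem-s}, $D\ge0$ and $D(\theta_\la)=0$.

\subsection{The upper bound}

\begin{lemma}\label{lem-sum}
If $q\in\R$ and $u>S(q)$, then $\sum_{w\in\cA^*}r_w^uM_w^q<\infty$.
\end{lemma}

\begin{proof}
Suppose that $q>0$. Bounding the maximum over the suffixes by their sum, we get
\[
\sum_wr_w^uM_w^q\le\Big(\sum_{w'}r_{w'}^u\Big)\Big(\sum_vr_v^u\rho_v^q\Big).
\]
Both factors are convergent geometric series, since $u>\max(1,s(q))$.

Suppose that $q\le0$. If $q_\la>0$, then $u>1$ and $M_w^q\le1$, which suffices. Otherwise let $q'=\max(q,q_\la)\in[q,0]$. Then $M_w^q\le M_w^{q'}\le\rho_w^{q'}$ and $u>s(q')$, which suffices again.
\end{proof}

\begin{proposition}\label{prop-upper}
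Let $\theta\in[0,\theta_\la]$. Then $\dimh\pi(\{\Theta=\theta\})\le D(\theta)$, and $\dimh\pi(\{\Theta\ge\theta\})\le S(q)-q\theta$ for every $q>0$.
\end{proposition}

\begin{proof}
Fix $q\in\R$, $u>S(q)$ and $\eps>0$, and let $V=\{w:M_w^q\ge r_w^{-q\theta+\eps}\}$. If $\Theta(\om)=\theta$, or if $q>0$ and $\Theta(\om)\ge\theta$, then infinitely many prefixes of $\om$ belong to $V$. By Lemma \ref{lem-sum},
\[
\sum_{w\in V}|I_w|^{u-q\theta+\eps}\le\sum_wr_w^uM_w^q<\infty .
\]
So the set of the corresponding points $\pi(\om)$ has dimension at most $u-q\theta+\eps$. Let $u\to S(q)$ and $\eps\to0$.
\end{proof}

\section{The lower bound for $d_\fla$ and the proof of Theorem \ref{th-spectrum}}\label{sec-lower}

\begin{proposition}\label{prop-lower}
For every $\theta\in[0,\theta_\la]$ there is a probability measure $\mu$ on $\cA^\N$ such that, $\mu$-almost everywhere,
\[
\Theta(\om)=\theta\qquad\text{and}\qquad\liminf_{n\to\infty}\frac{\log\mu[\om|n]}{\log r_{\om|n}}\ge D(\theta).
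\]
\end{proposition}

Bernoulli measures give the strictly concave part, as in \cite{BDS}. The linear part needs a product measure that is not stationary.

\subsection{The strictly concave part}\label{ss-bern}

Let $\mu_p$ be the Bernoulli measure with weights $p$, and assume that $\beta(p)\ge0$. Almost surely $X_n:=\log\rho_{\om|n}=n\beta(p)+o(n)$, so $\min_{0\le k\le n}X_k=o(n)$. Since $\log M_{\om|n}=X_n-\min_{0\le k\le n}X_k$, the law of large numbers gives, $\mu_p$-almost everywhere,
\begin{equation}\label{eq-bern}
\lim_n\frac{\log M_{\om|n}}{|\log r_{\om|n}|}=\frac{\beta(p)}{\chi(p)},\qquad
\lim_n\frac{\log\mu_p[\om|n]}{\log r_{\om|n}}=\frac{H(p)}{\chi(p)} .
\end{equation}

If $\theta=s'(q)$ for some real $q\ge q_\la$, take $p=p^{(q)}$. By \eqref{eq-leg}, the two limits are $\theta$ and $s(q)-q\theta=D(\theta)$. If $\theta=\theta_\la$, take $p=(0,1,0,0)$.

If $\la\ge\frac13$ and $\theta=0$, let $q\to-\infty$. Then $s(q)$ decreases to $D(0)$, and $p^{(q)}$ tends to the vector $p$ with $p_i=r_i^{D(0)}$ if $\rho_i=1$ and $p_i=0$ if $\rho_i>1$. For this $p$ the two limits are $0$ and $D(0)$.

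By Lemma \ref{lem-s}, the only case left is $\la<\frac{\sqrt2}6$ and $0\le\theta<s'(q_\la)$.

\subsection{The linear part when $\la\in(0,\frac{\sqrt2}6)$}\label{ss-lin}

Let $q=q_\la$. Since $s(q)=1$, we have $p^{(q)}=(r_i\rho_i^q)_i$. This vector and $(r_i)_i$ both give weight $\frac13$ to each of the digits $0$ and $3$. So they have the same value of $\chi$, namely $\chi_0=\frac13\log54$. Put $\beta_0=\beta(p^{(q)})=\chi_0s'(q)>0$ and $a=\theta/s'(q)\in[0,1)$. With $N_k=k!$, define
\[
\mathcal T=\N\cap\bigcup_{k\ge1}\big((1-a)N_k,N_k\big],\qquad T(n)=\#(\mathcal T\cap[1,n]).
\]
The ratio $T(n)/n$ is non-decreasing along each block of $\mathcal T$ and non-increasing between blocks, and $T(N_k)/N_k\to a$. Hence $\limsup_nT(n)/n=a$.

Under $\mu$, let the digits $\om_j$ be independent, with law $p^{(q)}$ if $j\in\mathcal T$ and law $(r_i)$ otherwise. Let $(\epsilon_0,\epsilon_1,\epsilon_2,\epsilon_3)=(0,1,-1,0)$, and
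\[
Y_n=\sum_{j\le n,\ j\in\mathcal T}\log\rho_{\om_j},\qquad Z_n=\sum_{j\le n,\ j\notin\mathcal T}\epsilon_{\om_j}.
\]
The summands are independent and almost surely bounded. This is true even for $\la=\frac16$, when the digit $2$ has probability $0$ at the times of $\mathcal T$. By the strong law of large numbers, almost surely
\[
|\log r_{\om|n}|=n\chi_0+o(n),\qquad Y_n=\beta_0T(n)+o(n),\qquad Z_n=o(n).
\]

Since $\rho_1\rho_2=|c^2-1|\le1$, we have $\log\rho_i\le\epsilon_i\log\rho_1$ for every $i$. So, uniformly in $0\le k\le n$,
\[
\log\rho_{\om_{k+1}\cdots\om_n}\le Y_n-Y_k+(Z_n-Z_k)\log\rho_1\le\beta_0T(n)+o(n).
\]
Therefore $\Theta(\om)\le a\beta_0/\chi_0=\theta$. On the other hand, the $k$-th block is a suffix of $\om|N_k$, so
\[
\log M_{\om|N_k}\ge Y_{N_k}-Y_{\lfloor(1-a)N_k\rfloor}=a\beta_0N_k+o(N_k).
\]
Thus $\Theta(\om)=\theta$. Finally, $\log\mu[\om|n]=\log r_{\om|n}+qY_n$, whence
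\[
\liminf_n\frac{\log\mu[\om|n]}{\log r_{\om|n}}=1-\frac{qa\beta_0}{\chi_0}=1-q\theta=D(\theta).
\]
The last equality holds because $q'\mapsto s(q')-q'\theta$ is increasing on $[q_\la,\infty)$. This completes the proof of Proposition \ref{prop-lower}.

For $\theta=0$ the set $\mathcal T$ is empty and $\mu$ is the Bernoulli measure with weights $(r_i)$. As $M_w\geq1$, we have shown that \eqref{eq-bern} holds for this measure with limits $0$ and $1$.

\subsection{Proof of Theorem \ref{th-spectrum}}

$(i)$ By Proposition \ref{prop-holder}, $E_F(\alpha)=\pi(\{\Theta=1-\alpha\})$. This set is empty unless $1-\alpha\in[0,\theta_\la]$, and then its dimension is at most $D(1-\alpha)$ by Proposition \ref{prop-upper}. Every non-trivial interval $J$ contains some $I_w$. Proposition \ref{prop-lower}, Lemma \ref{lem-bill} and \eqref{eq-tail} give $\dimh(E_F(\alpha)\cap I_w)\ge D(1-\alpha)$.

$(ii)$ We have $1-s'(q_\la)=1-\beta_0/\chi_0=\alpha_{\la,*}$, and $0<s'(q_\la)<\theta_\la$. Formula \eqref{eq-linear} and the almost sure exponent were obtained in Subsection \ref{ss-lin}. For $\theta=s'(q)$ with $q>q_\la$, we have $D'(\theta)=-q$ and $D''(\theta)=-1/s''(q)$. So at $\theta=s'(q_\la)$ the first derivative is continuous, while the second jumps from $0$ to $-1/s''(q_\la)$.

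$(iii)$ The sign pattern of $\phi$ found in the proof of Lemma \ref{lem-s}, and the continuity of $\phi(q)$ in $\la$ for each $q>0$, show that $q_\la$ is continuous on $(0,\frac{\sqrt2}6]$. It is continuous on $[\frac{\sqrt2}6,\frac13)$ by its defining equation. For $\la<\frac13$, $\Gr(d_F)$ is the union of the curve
\[
q\in[q_\la,+\infty]\longmapsto\Big(1-\frac{\beta(p^{(q)})}{\chi(p^{(q)})},\ \frac{H(p^{(q)})}{\chi(p^{(q)})}\Big)
\]
and of the segment, possibly reduced to a point, that joins its initial point to $(1,s(q_\la))$. This parametrization is jointly continuous in $(\la,q)$. Indeed, the limits in Lemma \ref{lem-s}$(ii)$ are locally uniform in $\la$, and $\rho_2^q$ and $\rho_2^q\log\rho_2$ tend to $0$ as $\la\to\frac16$, uniformly in $q\ge\frac12$. The claim follows. \qed

\section{The multifractal formalism for $\fla$}\label{sec-formalism}

\begin{lemma}\label{lem-part}
Let $\la\in(0,\frac56)$ and $q\in\R$. As $\delta\to0$,
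\[
\sum_{w\in W_\delta}\osc(F,I_w)^q=\delta^{\,q-S(q)+o(1)}.
\]
\end{lemma}

\begin{proof}
The words of $W_\delta$ have length $O(|\log\delta|)$. By Lemmas \ref{lem-key} and \ref{lem-osc}, $\osc(F,I_w)=\delta^{1+o(1)}M_w$ uniformly in $w\in W_\delta$. So we must show that $\Sigma_\delta:=\sum_{w\in W_\delta}M_w^q=\delta^{-S(q)+o(1)}$. Lemma \ref{lem-sum} gives $\Sigma_\delta\le C\delta^{-u}$ for each $u>S(q)$.

Suppose now that, for some Bernoulli measure $\mu$, the two limits in \eqref{eq-bern} are almost surely $\theta$ and $d$. Let $\eps>0$. For small $\delta$, the words $w\in W_\delta$ with $\mu[w]\le\delta^{d-\eps}$ and $M_w^q\ge\delta^{-q\theta+\eps}$ carry at least half of the mass. Hence $\Sigma_\delta\ge\frac12\delta^{-d-q\theta+2\eps}$. It remains to choose $\mu$ with $d+q\theta=S(q)$.

If $q\ge q_\la$, take the weights $p^{(q)}$. If $q<q_\la$ and $\la\ge\frac{\sqrt2}6$, take $p^{(q_\la)}$, for which $\theta=0$ and $d=s(q_\la)$. If $q<q_\la$ and $\la<\frac{\sqrt2}6$, take $(r_i)$, for which $\theta=0$ and $d=1$ by Subsection \ref{ss-lin}.
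\end{proof}

\begin{proof}[Proof of Theorem \ref{th-formalism}]
If $w\in W_\delta$ and $x\in I_w$, then $\osc_\delta(x)\ge\osc(F,I_w)$. If $w\in W_{18\delta}$ and $x$ is in the middle third of $I_w$, then $\osc_\delta(x)\le\osc(F,I_w)$. Together with Lemma \ref{lem-part}, these facts give
\[
\int_0^1\osc_\delta(x)^q\,dx=\delta^{\,1+q-S(q)+o(1)}
\]
for $q\le0$, and the corresponding lower bound for $q>0$. For the upper bound when $q>0$, note that $[x-\delta,x+\delta]$ meets at most $16$ intervals $I_w$ with $w\in W_\delta$. So $\osc_\delta(x)^q\le C\sum\osc(F,I_w)^q$, where the sum is over these intervals. Each $w$ occurs for a set of $x$ of measure at most $3\delta$, and the upper bound follows.

Consequently $\inf_q(q\alpha-\zeta(q)+1)=\inf_q(S(q)-q\theta)$, with $\theta=1-\alpha$. For $\theta\in[0,\theta_\la]$ this is $d_F(\alpha)$, by \eqref{eq-D}. For $\theta>\theta_\la$ or $\theta<0$ it is $-\infty$, by parts $(ii)$ and $(iv)$ of Lemma \ref{lem-s} respectively.
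\end{proof}

\section{The dimension of the graph of $\fla$}\label{sec-graph}

\subsection{The box dimension}

Let $w\in W_\delta$. Since $\osc(F,I_w)\ge\la\delta/6$, the number of squares of the $\delta$-grid met by the graph above $I_w$ is comparable to $\osc(F,I_w)/\delta$. Each square is counted for at most $8$ words. By Lemma \ref{lem-part} with $q=1$, the box dimension of $\Gr(F)$ exists and equals $S(1)$.

If $\la\le\frac16$, then $S(1)=1$, and the Hausdorff dimension is $1$ as well. If $\la>\frac16$, then $S(1)=s(1)=\gamma_\la>1$. It remains to bound the Hausdorff dimension from below when $1<c<5$.

\subsection{Approximation by a self-affine model}

When $c>1$, the slope $t_w-c\sigma_w$ is negative. So $e_{w0}=e_w$, the point $e_{w1}$ is the first cut point of $I_w$ seen from $e_w$, and $e_{w2}=e_{w3}$ is the third one. Hence
\begin{equation}\label{eq-ends}
F(e_{wi})=F(e_w)+\xi_i\,r_wt_w,\qquad(\xi_0,\xi_1,\xi_2,\xi_3)=\big(0,\tfrac13,\tfrac23,\tfrac23\big).
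\end{equation}
Consider the maps $f_i(y)=\xi_i+r_i\rho_iy$, that is,
\begin{equation}\label{eq-f}
f_0(y)=\frac y3,\quad f_1(y)=\frac13+\frac{c+1}6y,\quad f_2(y)=\frac23+\frac{c-1}6y,\quad f_3(y)=\frac23+\frac y3 .
\end{equation}
Write $f_w=f_{w_1}\circ\dots\circ f_{w_n}$ and
\[
G(\om)=\lim_{n\to\infty}f_{\om|n}(0)=\sum_{k\ge0}\xi_{\om_{k+1}}r_{\om|k}\,\rho_{\om|k}.
\]

\begin{lemma}\label{lem-model}
There is $C>0$ such that, for all $w\in\cA^*$ and $\om\in\cA^\N$,
\[
\big|F(\pi(w\om))-F(e_w)-r_wt_wG(\om)\big|\le Cr_w .
\]
\end{lemma}

\begin{proof}
By \eqref{eq-ends} and the continuity of $F$,
\[
F(\pi(w\om))-F(e_w)=r_w\sum_{k\ge0}\xi_{\om_{k+1}}r_{\om|k}\,t_{w(\om|k)}.
\]
Now apply \eqref{eq-lin}. Since $r_vM_v\le\kappa^{|v|}$, the error is at most $r_w\sum_kck\kappa^k$.
\end{proof}

We pass to subsystems with equal ratios, a standard device (see for instance \cite{PS}). Given integers $k_0,\dots,k_3\ge1$, let $U$ be the set of words $v1$, where $v$ contains exactly $k_i$ digits $i$ for each $i$. We call $U$ a \emph{block family}. Put $N=\#U$, and let $R$ and $Q$ be the common values of $r_u$ and $\rho_u$ for $u\in U$. Let $\mathbb P$ be the uniform Bernoulli measure on $U^\N\subset\cA^\N$, and $\nu_U$ its image under $G$. This is the uniform self-similar measure of the system $\{f_u\}_{u\in U}$, whose common ratio is $RQ$. As usual, $\dim\nu=\inf\{\dimh E:\nu(E)>0\}$.

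\begin{proposition}\label{prop-transfer}
If $Q>1$ and $\dim\nu_U=1$, then $\dimh\Gr(F)\ge\log(NQ)/|\log R|$.
\end{proposition}

\begin{proof}
Let $m$ be the image of $\mathbb P$ under $\Phi(\om)=(\pi(\om),F(\pi(\om)))$, and fix $\eps\in(0,1)$. The lower local dimension of $\nu_U$ is at least $1$ almost everywhere \cite[Chapter 10]{Fal}. So for some $C_0$ the set
\[
K=\{\om\in U^\N:\nu_U(B(G(\om),\delta))\le C_0\delta^{1-\eps}\text{ for all }\delta>0\}
\]
has positive $\mathbb P$-measure.

Let $\om=w\om'$ with $w\in U^j$ and $\om'\in K$. The intervals $I_v$, $v\in U^j$, have length $R^j$. Since each $v$ ends with $1$, they lie in the middle thirds of non-overlapping intervals of length $6R^j$. So their mutual distances exceed $R^j$. Therefore, if $\eta\in U^\N$ and $|\Phi(\eta)-\Phi(\om)|\le R^j$, then $\eta=w\eta'$, and Lemma \ref{lem-model} gives $t_w|G(\eta')-G(\om')|\le C$. By \eqref{eq-key}, $t_w\ge\frac12Q^j-1$. So for large $j$,
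\begin{equation}\label{eq-ball}
m\big(B(\Phi(\om),R^j)\big)\le N^{-j}\,\nu_U\big(B(G(\om'),CQ^{-j})\big)\le C(NQ^{1-\eps})^{-j}.
\end{equation}

By Birkhoff's theorem, for almost every $\om$ the integers $j$ with $\om'\in K$ form a sequence $(j_l)$ having a positive density. In particular $j_{l+1}/j_l\to1$. By \eqref{eq-ball} and monotonicity in the radius, the lower local dimension of $m$ is at least $\log(NQ^{1-\eps})/|\log R|$ almost everywhere. Since $m$ is carried by $\Gr(F)$, we conclude by letting $\eps\to0$.
\end{proof}

\subsection{Separation of the maps $f_w$}

We use the following special cases of \cite[Theorems 1.1, 1.7 and 1.8]{Hoc}.

\begin{theorem}[Hochman]\label{th-hochman}
Let $\{\varphi_u\}_{u\in U}$ be $N\ge2$ similarities of $\R$ with a common ratio $b\in(0,1)$, and let $\nu$ be their uniform self-similar measure.
\begin{itemize}
\item[$(i)$] Suppose that, for some $\eps>0$, $|\varphi_v(0)-\varphi_{v'}(0)|\ge\eps^j$ for all $j$ and all distinct $v,v'\in U^j$. Then
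\begin{equation}\label{eq-hochman}
\dim\nu=\min(1,\log N/|\log b|).
\end{equation}
\item[$(ii)$] Suppose that the maps depend real analytically on a parameter in a compact interval $J$. Suppose also that for all distinct $\om,\eta\in U^\N$, the limit of $\varphi_{\om|j}(0)-\varphi_{\eta|j}(0)$ does not vanish identically on $J$. Then \eqref{eq-hochman} holds for all parameters outside a set of Hausdorff dimension zero.
\end{itemize}
\end{theorem}

We write $G_c$ for $G$ to show its dependence on $c$.

\begin{lemma}\label{lem-nondeg}
Let $U$ be a block family and let $\om,\eta\in U^\N$ be distinct. Then $c\mapsto G_c(\om)-G_c(\eta)$ does not vanish identically on any non-trivial interval $J\subset(1,5)$.
\end{lemma}

\begin{proof}
Suppose that it does. The maps $f_i$ are injective for $c\in J$, so we may remove the common prefix and assume that $\om_1\ne\eta_1$. Both sequences still contain infinitely many digits $1$. The formulas \eqref{eq-f} define $G_c(\om)$ and $G_c(\eta)$ as holomorphic functions on the disc $|c-1|<4$. Hence $G_1(\om)=G_1(\eta)$.

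For $c=1$, every $f_i$ maps $[0,1]$ into $[0,1]$ and $(0,1)$ into $(0,1)$, and $f_1([0,1])\subset(0,1)$. So $G_1$ takes a value in $(0,1)$ at every sequence containing a digit $1$. It follows that $G_1(\om)$ lies in $(0,\frac13)$, $(\frac13,\frac23)$, $\{\frac23\}$ or $(\frac23,1)$ according as $\om_1=0$, $1$, $2$ or $3$, and likewise for $\eta$. These sets are disjoint, a contradiction.
\end{proof}

\begin{lemma}\label{lem-sqrt3}
Let $c=\sqrt3$, and let $v,v'\in\cA^n$ be distinct words with $r_v\rho_v=r_{v'}\rho_{v'}$. Then $|f_v(0)-f_{v'}(0)|\ge\frac13\,36^{-n}$.
\end{lemma}

\begin{proof}
The inverse maps $g_i=f_i^{-1}$ are
\[
g_0(y)=3y,\quad g_1(y)=(\sqrt3-1)(3y-1),\quad g_2(y)=(\sqrt3+1)(3y-2),\quad g_3(y)=3y-2 .
\]
They preserve the ring $\Z[\sqrt3]$. Modulo $3\Z[\sqrt3]$ they are constant on this ring, with the four distinct values $0$, $1-\sqrt3$, $1+\sqrt3$ and $1$. So the map $f_v^{-1}=g_{v_n}\circ\dots\circ g_{v_1}$ determines $v_n$, and by induction it determines $v$. Thus $f_v\ne f_{v'}$. As the two maps have the same ratio, $\Delta=6^n(f_v(0)-f_{v'}(0))$ is a non-zero element of $\Z[\sqrt3]$.

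The conjugate $\overline\Delta$ is obtained by putting $c=-\sqrt3$ in \eqref{eq-f}. All ratios then have modulus at most $\frac12$, so $|\overline\Delta|\le3\cdot6^n$. Since $|\Delta\overline\Delta|\ge1$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{th-graph}}

There are countably many block families, and $(1,5)$ is a countable union of compact intervals. By Theorem \ref{th-hochman}$(ii)$ and Lemma \ref{lem-nondeg}, for all $c\in(1,5)$ outside a set of dimension zero we have
\begin{equation}\label{eq-good}
\dim\nu_U=\min\big(1,\log N/|\log(RQ)|\big)\qquad\text{for every block family }U.
\end{equation}
By Theorem \ref{th-hochman}$(i)$ and Lemma \ref{lem-sqrt3}, \eqref{eq-good} also holds for $c=\sqrt3$.

Fix $c$ satisfying \eqref{eq-good}. Let $p=p^{(1)}$, and take the block family with $k_i=\lfloor np_i\rfloor$. As $n\to\infty$, Stirling's formula gives $\log N=nH(p)+o(n)$, and clearly
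\[
\log Q=n\beta(p)+o(n),\qquad|\log R|=n\chi(p)+o(n).
\]
By \eqref{eq-leg}, $H(p)+\beta(p)=\gamma_\la\chi(p)$, and $\beta(p)>0$ since $q_\la<1$. Hence $\log(NQ)/|\log R|\to\gamma_\la>1$. For large $n$ we thus have $Q>1$ and $NQR>1$, so that $\dim\nu_U=1$. Proposition \ref{prop-transfer} gives $\dimh\Gr(F)\ge\gamma_\la$. The reverse inequality follows from the value of the box dimension. \qed

\begin{remark}\label{rk-overlaps}
Proofs of the exact overlaps conjecture on the line are given in the recent preprints \cite{KK,OAI}. It asserts in particular that \eqref{eq-hochman} holds whenever, for each $j$, the maps $\varphi_v$, $v\in U^j$, are distinct. This condition is satisfied here when $\la$ is transcendental. Indeed, an equality $f_v=f_{v'}$ would then hold for all $c$, contradicting Lemma \ref{lem-nondeg} for the sequences $vvv\cdots$ and $v'v'v'\cdots$. Granting those preprints, only algebraic parameters can be exceptional. Theorem \ref{th-graph} does not depend on them.
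\end{remark}

\section{The set of points where $\fla$ is infinite when $\la\ge\frac56$}\label{sec-div}

\begin{lemma}\label{lem-div}
Let $\la\ge\frac56$ and $x=\pi(\om)$. If $\Theta(\om)<1$, then $F(x)<\infty$. If $F(x)<\infty$, then $r_{\om|n}\rho_{\om|n}\to0$.
\end{lemma}

\begin{proof}
We have $F(x)\le\la\sum_nL_{\om|n}$, and by \eqref{eq-key} this series converges if $\Theta(\om)<1$.

Identity \eqref{eq-ends} holds for every $c>1$, so
\[
F(x)\ge F_n(x)\ge F(e_{\om|n})=\sum_{k<n}\xi_{\om_{k+1}}r_{\om|k}\,t_{\om|k}.
\]
Suppose that $F(x)<\infty$. Along the indices $k$ with $\om_{k+1}\ne0$ we have $r_{\om|k}t_{\om|k}\to0$, hence $L_{\om|(k+1)}\le\frac{1+c}6L_{\om|k}\to0$. For the other indices, $L_{\om|(k+1)}=\frac13L_{\om|k}$. So $L_{\om|n}\to0$, and $r_{\om|n}\rho_{\om|n}\le2L_{\om|n}$ by \eqref{eq-key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-div}]
Here $S=s$ and $\theta_\la\ge1$. Lemma \ref{lem-div} and Proposition \ref{prop-upper} give $\dimh\mathcal D_\la\le\inf_{q\ge0}(s(q)-q)$. If $\la=\frac56$, this infimum is $0$ by Lemma \ref{lem-s}$(ii)$, and $\pi(111\cdots)\in\mathcal D_\la$ because $r_1\rho_1=1$.

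Let $\la>\frac56$, and let $q\ge0$ satisfy $s'(q)\ge1$. Under the Bernoulli measure with weights $p^{(q)}$, the sequence $\log(r_{\om|n}\rho_{\om|n})$ is a random walk with bounded steps and mean $\chi(p^{(q)})(s'(q)-1)\ge0$. Almost surely such a walk does not tend to $-\infty$. By Lemma \ref{lem-div}, $\pi(\om)\in\mathcal D_\la$ almost surely.

Now $s'(0)=\log(c^2-1)/(2\log54)$, which is at least $1$ exactly when $c^2\ge54^2+1=2917$. In that case we take $q=0$. Then $\mathcal D_\la$ has full Lebesgue measure, and the infimum is $s(0)=1$. Otherwise $s'(0)<1<\theta_\la$, and we take the $q>0$ with $s'(q)=1$. By \eqref{eq-leg}, \eqref{eq-bern} and Lemma \ref{lem-bill}, $\dimh\mathcal D_\la\ge s(q)-q$. This number is the infimum. It is positive because $H(p^{(q)})>0$, and smaller than $s(0)=1$ by strict convexity.
\end{proof}

\end{document}
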